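\documentclass[twoside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Planar Greedy Drawings of Triangulations on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A straight-line drawing of a graph is \emph{greedy} if, for every destination vertex $t$, every other vertex has a neighbor that is closer to $t$ than itself. Such drawings support stateless routing, provided that their coordinates are short. It has been open whether planarity, greediness in the Euclidean metric, and polynomial area can be achieved together, even for triangulations.

We prove that every $n$-vertex plane triangulation has a planar, and hence convex, greedy drawing on a grid of side $n^{O(1)}$. In this drawing any two vertices are joined by a distance-decreasing path whose length is within a constant factor of their Euclidean distance, and no internal face has an angle larger than $174^\circ$.
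\end{abstract}

\section{Introduction}\label{se:introduction}

A path to a vertex $t$ in a straight-line drawing is \emph{distance-decreasing} if each of its vertices is closer to $t$ than the previous one. The drawing is \emph{greedy} if such a path leads from every vertex to every other vertex. The notion comes from routing with virtual coordinates~\cite{Rao}, where a node forwards a packet to any neighbor that is closer to the destination. Papadimitriou and Ratajczak~\cite{PR} conjectured that every $3$-connected planar graph has a greedy drawing, and even a planar one with convex faces.

Triangulations were the first case to be settled. Dhandapani~\cite{Dh} showed, by a fixed-point argument on weighted Schnyder drawings, that they have planar greedy drawings. Greedy drawings of all $3$-connected planar graphs were then constructed by Leighton and Moitra~\cite{LM} and by Angelini, Frati, and Grilli~\cite{AFG}, and planar ones by Da Lozzo, D'Angelo, and Frati~\cite{DDF1}.

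None of these results gives a polynomial bound on the area. This matters for routing, since a packet has to carry the coordinates of its destination. Exponential area is necessary for some trees~\cite{ADF} and for some Christmas cacti~\cite{Pr}, which are the spanning subgraphs used in~\cite{LM,AFG}. Short addresses have been obtained by moving to the hyperbolic plane~\cite{EG}, by changing the distance function~\cite{HZ,WH}, or by encoding the points in a special coordinate system instead of placing them on a small grid~\cite{GS}.

For ordinary coordinates, the existence of greedy drawings in polynomial area is posed as an open problem in~\cite{DF}. An exponential lower bound for planar greedy drawings was claimed in~\cite{CSS} and refuted by Da Lozzo, D'Angelo, and Frati~\cite{DDF2}. They ask whether every $3$-connected planar graph has a planar, and possibly convex, greedy drawing on a polynomial grid, and they give a positive answer for Halin graphs. They also show that the $\alpha$-Schnyder drawings of~\cite{NPR}, a natural tool for triangulations, require exponential area for every fixed $\alpha<60^\circ$.

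\myparagraph{Motivation and Contribution.}
In their study of greedy rectilinear drawings, Angelini et al.~\cite{GRD} consider three qualities of a greedy drawing: convex faces, short distance-decreasing paths, and small area. Their drawings have the first two, but may require exponential area. They also show that greediness and convexity alone do not bound the length of distance-decreasing paths. We obtain all three qualities for every triangulation. We write $d(\cdot,\cdot)$ for the Euclidean distance.

\begin{theorem}\label{th:main}
There are constants $c$ and $\eta_0>0$ such that every $n$-vertex plane triangulation has a planar straight-line drawing on an $n^c\times n^c$ integer grid with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For any two distinct vertices $u$ and $t$, some neighbor $v$ of $u$ satisfies $d(v,t)\le d(u,t)-\eta_0\, d(u,v)$.
\item Every angle of an internal face is at most $174^\circ$.
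\end{enumerate}
\end{theorem}

Summing the inequality in (i) along a route gives the following.

\begin{corollary}\label{co:main}
Every $n$-vertex plane triangulation has a convex greedy drawing with integer coordinates of $O(\log n)$ bits, in which any two vertices $s,t$ are joined by a distance-decreasing path of length at most $d(s,t)/\eta_0$. The path is found by always moving to the neighbor with the largest progress toward $t$ per unit of edge length.
\end{corollary}

This answers the question of~\cite{DDF2} for triangulations. It does not answer it for $3$-connected planar graphs with larger faces; we discuss the obstacle in Section~\ref{se:conclusions}. The exponent $c$ is large, and we do not try to optimize it.

Section~\ref{se:background} recalls the results that we use. Section~\ref{se:basic} shows how to assemble greedy drawings from smaller ones. Section~\ref{se:decomposition} gives two decompositions of triangulations, and Section~\ref{se:construction} combines them to prove Theorem~\ref{th:main}.

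\myparagraph{Methodological tools and strategy.}
We build the drawing from well-separated clusters of vertices. Each cluster is drawn knowing only, for each edge that leaves it, a range of directions in which that edge is promised to make progress. Planarity is never maintained during the construction. It follows at the end from Floater's version~\cite{Fl} of Tutte's theorem~\cite{Tu}, because every internal vertex can make progress in every direction.

Each round of assembly costs a constant factor in size, so we need a recursion of logarithmic depth. We get it by cutting a triangulation into three balanced parts with the regions of a Schnyder wood~\cite{Sch}. The use of these regions for greedy drawings goes back to~\cite{Dh}, and balancing a recursion to shorten coordinates is the idea behind~\cite{EG,GS}.

The main difficulty is that a cut narrows the ranges of the older edges. If this happened at every level, the angular margins would shrink and the cost of a round would not be constant. We therefore slice each part into layers, which supplies new edges with wide ranges. After at most fourteen rounds, every remaining subproblem has exactly the ranges we started with, up to an isometry, and is smaller by a constant factor.

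\section{Background}\label{se:background}

\myparagraph{Triangulations.}
A \emph{plane triangulation} is a simple plane graph all of whose faces are triangles. Its three external vertices are its \emph{roots}. The \emph{fan} of a root is the sequence of its internal neighbors, in their order from one of the other two roots to the remaining one. If there are internal vertices, the \emph{corner} of two roots $A,B$ is the third vertex of the internal face incident to the edge $AB$.

\begin{theorem}[Floater~\cite{Fl}]\label{th:floater}
Map the roots of a plane triangulation to three non-collinear points, and map the internal vertices so that each is a convex combination of all its neighbors with strictly positive coefficients. Then the resulting straight-line drawing is planar, and its faces are those of the triangulation.
\end{theorem}

\myparagraph{Directions.}
Directions are measured counterclockwise in degrees, modulo $360$, and we usually omit the degree symbol. We write $[\alpha,\beta]$ for the counterclockwise arc from $\alpha$ to $\beta$. For example, $[270,410]$ contains $0$ and ends at $50$. The \emph{mirror image} of $\theta$ is $180-\theta$.

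\myparagraph{Schnyder Woods.}
We use the following standard facts.

\begin{theorem}[Schnyder~\cite{Sch}; see also~\cite{Fe}]\label{th:schnyder}
Let $H$ be a plane triangulation with roots $a_1,a_2,a_3$. Its internal edges can be directed and colored $1,2,3$ so that every internal vertex has one outgoing edge of each color, every internal edge at $a_i$ enters $a_i$ with color $i$, and the following hold.
\begin{enumerate}[label=S.\arabic*]
\item\label{s:paths} The edges of color $i$ lead from an internal vertex $v$ to $a_i$ along a path $P_i(v)$. The three paths of $v$ meet only in $v$. They divide the external triangle into three closed regions; $R_i(v)$ is the one that does not contain $a_i$.
\item\label{s:nested} If an internal vertex $u$ lies in $R_i(v)$, then $R_i(u)\subseteq R_i(v)$.
\item\label{s:face} The vertices of every internal face $g$ can be named $u_1,u_2,u_3$ so that, for each $i$, either $u_i=a_i$, or $u_i$ is internal and $g\subseteq R_i(u_i)$.
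\end{enumerate}
\end{theorem}

\section{Basic Properties of Good Drawings}\label{se:basic}

Let $U$ be a set of vertices of a graph. An \emph{exit} of $U$ is an edge with exactly one end-vertex in $U$. A \emph{guide} for $U$ assigns to every exit a set of directions, called its \emph{range}. Ranges that we do not mention are empty. A drawing of $U$ is \emph{good} for a guide if it satisfies the following conditions, where $\eta>0$ is an absolute constant fixed in Lemma~\ref{le:assembly}.
\begin{enumerate}[label=G.\arabic*]
\item\label{g:res} Any two vertices of $U$ are at distance at least $1$.
\item\label{g:greedy} For any two distinct $u,t\in U$, some neighbor $v\in U$ of $u$ satisfies $d(v,t)\le d(u,t)-\eta\,d(u,v)$.
\item\label{g:dir} For every $u\in U$ and every direction $\theta$, either $\theta$ is in the range of an exit incident to $u$, or $u$ has a neighbor $v\in U$ such that the direction from $u$ to $v$ is within $86^\circ$ of $\theta$.
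\end{enumerate}
The \emph{size} of the drawing is the larger of $1$ and its diameter.

Goodness depends on the guide only through the union of the ranges at each vertex. Hence we may enlarge ranges, or move directions from one exit to another exit at the same vertex. We may also rotate or reflect a drawing together with its guide. A single vertex is good whenever its ranges cover all directions.

\subsection{Assembling good drawings}

Let $U_1,\dots,U_k$ be disjoint nonempty sets, each with a guide, and let $s_1,\dots,s_k$ be distinct points, called their \emph{sites}. The union of the sets inherits a guide: its exits keep their ranges. The sites are \emph{compatible} with the guides if the following hold for all $i\ne j$.
\begin{enumerate}[label=C.\arabic*]
\item\label{c:one} If an exit of $U_i$ leads to $U_j$, then every direction in its range is within $85^\circ$ of the direction from $s_i$ to $s_j$.
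\item\label{c:two} If the range of an exit of $U_i$ contains a direction less than $5^\circ$ away from the direction from $s_i$ to $s_j$, then this exit leads to a set $U_l$ with $d(s_l,s_j)<d(s_i,s_j)$. Here $l=j$ is allowed.
\end{enumerate}
We use two kinds of sites. In a \emph{chain}, the sites appear in order along a line, and exits with nonempty range between two of the sets join only consecutive sets. In a \emph{figure}, there are at most four sites, and their configuration is similar to one of the finitely many that are specified in Section~\ref{se:construction}.

\begin{lemma}\label{le:assembly}
There are constants $K\ge1$ and $\eta>0$ with the following property. Suppose that $U_1,\dots,U_k$ have good drawings of sizes $\sigma_1,\dots,\sigma_k$, and compatible sites forming a chain or a figure. Then their union has a good drawing of size at most $K(\sigma_1+\dots+\sigma_k)$.
\end{lemma}

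\begin{proof}
Let $M$ be a large constant. In a chain, move the sites along their line so that $d(s_i,s_{i+1})=M(\sigma_i+\sigma_{i+1})$. Scale a figure so that its smallest distance is $2M\max_i\sigma_i$. Neither operation affects compatibility, and afterwards $d(s_i,s_j)\ge M(\sigma_i+\sigma_j)$ for all $i\neq j$. Translate the drawing of each $U_i$ so that one of its vertices lies at $s_i$. The size bound and~\ref{g:res} follow.

For $u\in U_i$ and $t\in U_j$ with $i\ne j$, the vector $t-u$ differs from $s_j-s_i$ by at most $d(s_i,s_j)/M$. For large $M$, their directions thus differ by less than $1^\circ$. Together with~\ref{c:one}, this gives~\ref{g:dir} for the union.

Condition~\ref{g:greedy} is inherited for two vertices of the same set. Let $u\in U_i$ and $t\in U_j$ with $i\ne j$, and put $r=d(u,t)$. Apply~\ref{g:dir} in $U_i$ to the direction $\theta$ from $u$ to $t$.

\medskip\noindent\textbf{Case 1.} Vertex $u$ has a neighbor $v\in U_i$ within $86^\circ$ of $\theta$. Put $\ell=d(u,v)$. Then $\ell\le r/(M-1)\le r\sin4^\circ$. The law of cosines gives $d(v,t)^2\le r^2-r\ell\sin4^\circ$, so $d(v,t)\le r-\frac12\ell\sin4^\circ$.

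\medskip\noindent\textbf{Case 2.} Direction $\theta$ is in the range of an exit $uv$. Put $\ell=d(u,v)$. By~\ref{c:two}, $v$ belongs to a set $U_l$ with $d(s_l,s_j)<d(s_i,s_j)$.

In a chain, $U_l$ is the next set from $U_i$ toward $U_j$. The angle $\psi$ between $v-u$ and $t-u$ is then less than $2^\circ$, and $\ell\le1.1\,r$. Hence $\frac34\ell\le r(2\cos\psi-1)$, and the law of cosines gives $d(v,t)\le r-\ell/2$.

In a figure, the ratio $(d(s_i,s_j)-d(s_l,s_j))/d(s_i,s_l)$ is at least a positive constant, since there are finitely many figures. The ratio $(r-d(v,t))/\ell$ differs from it by $O(1/M)$.

\medskip
In all cases~\ref{g:greedy} holds if $M$ is large enough and $\eta$ is small enough. These choices do not depend on the given drawings.
\end{proof}

A \emph{round} consists of applications of Lemma~\ref{le:assembly} to disjoint families of sets. If a set is assembled in at most $r$ rounds from sets with good drawings, then it has a good drawing whose size is at most $K^r$ times the sum of their sizes.

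\subsection{Pieces and frames}

A \emph{piece} is a plane triangulation with at least one internal vertex. A drawing of a piece means a drawing of its internal vertices only, so its exits are the edges from internal vertices to roots.

A piece $H'$ is a \emph{piece of} $H$ if its internal vertices and the edges between them belong to $H$, and each exit $ur$ of $H'$ is \emph{represented} by an edge of $H$ from $u$ to a vertex that is not internal in $H'$. We transfer ranges from exits to their representatives. A good drawing of $H'$ is then a good drawing of a vertex set of $H$.

A \emph{frame} is one of the following guides for a piece, or a rotated or reflected copy of one. The roots may be named in any order. Initial segments of fans may be empty or may consist of the whole fan.

\myparagraph{Standard frame.} The roots are $X,Y,Z$. The exits to $X$, $Y$, and $Z$ have ranges $[50,130]$, $[130,270]$, and $[270,410]$, respectively.

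\myparagraph{Split frame.} The roots are $X,Y,Z$. In the fan of $X$, ordered from $Z$ to $Y$, the exits of an initial segment have range $[45,125]$, and the others have range $[55,135]$. The exits to $Y$ have range $[125,275]$, and those to $Z$ have range $[265,415]$.

\myparagraph{Column frames.} The roots are the \emph{top} $R$ and the \emph{sides} $A,B$. The direction $270$ is the \emph{axis}. There are two versions.
\begin{itemize}[label=--]
\item In an \emph{open} column, the exits to $R$ have range $[5,175]$, and we put $a=165$.
\item In a \emph{closed} column, the exits to $R$ have range $[50,130]$, and we put $a=160$.
\end{itemize}
In the fan of $A$, ordered from $R$ to $B$, the exits of an initial segment have the \emph{first range} $[a,a+80]$, and the others have the \emph{second range} $[a+10,a+90]$. The exits to $B$ have the mirror images of these ranges, with their own initial segment.

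Finally, consider the corner of two roots of a column. If the ranges of its exits to these two roots are disjoint, then the short arc between them is the \emph{gap} of this corner. The gap is added to the ranges of these two exits, divided between them in any way. Thus the corner of $A,B$ always has a gap, which contains $270$. The other two corners have gaps only in a closed column.

\section{Decomposing Triangulations}\label{se:decomposition}

This section is purely combinatorial. We first cut a piece into three balanced parts, and then show how to slice a piece into layers.

\subsection{Cutting at a face}

Let $H$ be a piece with roots $a_1,a_2,a_3$, and fix a Schnyder wood. Let $c_{ij}$ be the corner of $a_i,a_j$. An internal face $g$ partitions the internal vertices into three \emph{classes}
\[
V_i=\{v: g\subseteq R_i(v)\}.
\]
Name the vertices of $g$ as in~\ref{s:face}. Then $u_i\in V_i\cup\{a_i\}$. Moreover, $V_i$ is empty exactly when $u_i=a_i$, since no region $R_i(v)$ contains $a_i$.

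\begin{lemma}\label{le:classes}
Let $\{i,j,k\}=\{1,2,3\}$, and suppose that at least two classes of $g$ are nonempty.
\begin{enumerate}[label=(\alph*)]
\item In the fan of $a_j$, ordered from $a_i$ to $a_k$, the vertices of $V_i$ form an initial segment. In particular, $V_i$ contains a neighbor of $a_j$ only if $c_{ij}\in V_i$.
\item We have $c_{ij}\in V_i\cup V_j$.
\item If $V_i\ne\emptyset$, then $V_i$ is the set of internal vertices of a piece of $H$ with roots $a_i,b_j,b_k$. A vertex of $V_i$ is adjacent to $b_j$ exactly when it has a neighbor in $V_j\cup\{a_j\}$, and likewise for $b_k$.
\item In this piece, the corner of $b_j,b_k$ is $u_i$. If $c_{ij}\in V_i$, then $c_{ij}$ is the corner of $a_i,b_j$. In the fan of $b_j$, ordered from $a_i$, the neighbors of $a_j$ form an initial segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v$ in the fan, $P_j(v)$ is the edge $va_j$. Hence $R_i(v)$ contains every later vertex $v'$ of the fan. By~\ref{s:nested}, $v'\in V_i$ implies $v\in V_i$.

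(b) The region $R_k(c_{ij})$ is the face $a_ia_jc_{ij}$. This face lies in $R_k(v)$ for every $v$, so it is not $g$.

(c) Let $uv$ be an edge of color $h$, directed from $u$ to an internal vertex $v$. For $h'\ne h$ we have $v\in R_{h'}(u)$, so $v\in V_{h'}$ implies $u\in V_{h'}$ by~\ref{s:nested}. Thus an edge of color $h$ between different classes ends in $V_h$. It follows that each set $V_h\cup\{a_h\}$ is connected. It also follows that, for $v\in V_i$, the path $P_h(v)$ stays in $V_i\cup V_h\cup\{a_h\}$.

Contract $V_j\cup\{a_j\}$ to $b_j$ and $V_k\cup\{a_k\}$ to $b_k$. Every $v\in V_i$ still has paths to the three roots that meet only in $v$. Therefore no loop and no pair of parallel edges encloses a vertex. Deleting loops and merging parallel edges yields the required triangulation.

(d) Every face of $H$ whose vertices remain distinct survives as a face. Applied to $g$ and to $a_ia_jc_{ij}$, this identifies the two corners. By (a), the edges from $a_j$ to $V_i$ are consecutive around $a_j$, starting next to the edge $a_ja_i$. They remain so around $b_j$.
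\end{proof}

\begin{lemma}\label{le:balanced}
If $H$ has $m\ge2$ internal vertices, then it has an internal face whose three classes each have at most $5m/6$ vertices.
\end{lemma}

\begin{proof}
Otherwise, label each internal face by the index of its class with more than $5m/6$ vertices. Let $K_i$ be the union of the closed faces with label $i$. The face incident to the external edge opposite $a_i$ lies in $R_i(v)$ for every $v$, so $K_i$ contains this edge.

By the covering form of Sperner's lemma, three closed sets that cover a triangle, and that contain its three sides respectively, have a common point. Hence some point $x$ lies in faces $g_1,g_2,g_3$ with labels $1,2,3$. More than $m/2$ vertices $v$, and so at least two, satisfy $g_i\subseteq R_i(v)$ for all three $i$. For each of them, $x\in R_1(v)\cap R_2(v)\cap R_3(v)=\{v\}$, a contradiction.
\end{proof}

\subsection{Slicing into layers}

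We use the following observation three times. Consider a part of a plane triangulation bounded by a cycle, an edge $xy$ of this cycle, and a set $F$ of vertices that contains the whole cycle except $x$ and $y$. Among the $x$-$y$-paths in this part that avoid $F$, choose one, $Q$, that encloses the most faces together with $xy$. The edge $xy$ itself is allowed. We call $Q$ a \emph{farthest path} from $xy$ avoiding $F$. The \emph{apex} of an edge of $Q$ is the third vertex of its incident face that lies in the part and is not enclosed by $Q$.

\emph{Every apex belongs to $F$.} Indeed, an apex outside $F\cup Q$ would give a detour, and an apex on $Q$ would give a shortcut. Either would enclose more faces.

\begin{lemma}\label{le:quad}
Let $NzSz'$ be a $4$-cycle in a plane triangulation, such that $N$ and $S$ are not adjacent and have no common neighbor inside the cycle. The vertices inside the cycle can be partitioned into sets $U^+$ and $U^-$ with the following properties.
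\begin{enumerate}[label=(\alph*)]
\item If $U^+\ne\emptyset$, it is the set of internal vertices of a piece whose roots are $N$, $z$, and a new root representing edges to $U^-\cup\{z'\}$.
\item If $U^-\ne\emptyset$, it is the set of internal vertices of a piece whose roots are $S$, $z'$, and a new root representing edges to $U^+\cup\{z\}$.
\item If $U^+$ or $U^-$ is empty, then $zz'$ is an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside the cycle, let $Q^+$ be a farthest path from $zN$ that avoids $S$, $z'$, and the neighbors of $S$ inside the cycle. In the part that remains beyond $Q^+$, let $Q^-$ be a farthest path from $Sz'$ that avoids $Q^+$. Call the region between the two paths the \emph{strip}.

Every edge of $Q^-$ has its apex on $Q^+$. The apex of the edge of $Q^-$ at $S$ is adjacent to $S$, so it is $z$. Thus $S$ has no neighbor in the interior of the strip. Consequently, every edge of $Q^+$ has its apex on $Q^-$. The apex of the edge of $Q^+$ at $N$ is adjacent to $N$, so it is $z'$.

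Every edge of the two paths is therefore the base of a face of the strip that touches both paths. These faces are linearly ordered along the strip. Two consecutive ones have sides with the same end-vertices, and these sides coincide because the graph is simple. So the faces fill the strip, and the strip has no interior vertex.

Let $U^+$ consist of the vertices on or enclosed by $Q^+$, except $z$ and $N$. Define $U^-$ in the same way from $Q^-$. If $U^+\ne\emptyset$, take the part enclosed by $Q^+$ and $zN$, and join a new root to all vertices of $Q^+$. This is a piece. Each inner vertex of $Q^+$ has a neighbor on $Q^-$, and this neighbor is not $S$, which proves (a). The proof of (b) is the same, since $z'$ is the only neighbor of $N$ on $Q^-$. If $Q^+$ is the edge $zN$, its apex is $z'$; if $Q^-$ is the edge $Sz'$, its apex is $z$. This proves (c).
\end{proof}

\begin{lemma}\label{le:layers}
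Let $H$ be a piece with roots $R,A,B$. Its internal vertices can be partitioned into layers $L_1,\dots,L_p$ as follows.

The set $L_i\cup\dots\cup L_p$ is the set of internal vertices of a piece $H_i$ of $H$ with roots $R_i,A,B$, where $H_1=H$. For $i>1$, the exits to $R_i$ are represented by edges to $L_{i-1}$. The exits to $A$ and $B$ are exits of $H$, in the same order.

Each layer $L_i$ is partitioned into vertices $z_1,\dots,z_k$, with $k\ge1$, and possibly empty sets $C^A$, $C^B$, $U_1^+,\dots,U_{k-1}^+$, $U_2^-,\dots,U_k^-$, such that in $H_i$:
\begin{enumerate}[label=L.\arabic*]
\item Every $z_j$ is adjacent to $R_i$. Vertex $z_1$ is adjacent to $A$, and $z_k$ to $B$. The sets $C^A$ and $C^B$ consist of the vertices inside the triangles $R_iAz_1$ and $R_iBz_k$.
\item If $i<p$, every $z_j$ has a neighbor in $L_{i+1}$. If $i=p$, then $k=1$ and $z_1$ is the corner of $A,B$.
\item For $j<k$, the sets $U_j^+$ and $U_{j+1}^-$ are given by Lemma~\ref{le:quad} for a cycle $R_iz_jwz_{j+1}$ with $w\in L_{i+1}$.
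\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=(A=w_0,w_1,\dots,w_{t+1}=B)$ be a farthest path from $AB$ that avoids $R$ and its fan. Let $y_h$ be the apex of $w_hw_{h+1}$. It is not $R$: if $t=0$ it is the corner of $A,B$, and otherwise one of $w_h,w_{h+1}$ is not adjacent to $R$. So $y_h$ is in the fan of $R$.

If $t=0$, put $z_1=y_0$. Every other internal vertex is inside $RAz_1$ or $RBz_1$, and there is a single layer.

If $t>0$, let $L_1$ consist of the internal vertices beyond $Q$. Obtain $H_2$ by replacing $L_1\cup\{R\}$ with a root $R_2$ adjacent to all vertices of $Q$. For $1\le h\le t$, represent $w_hR_2$ by $w_hy_h$. Continue with $H_2$. Its first layer contains the fan of $R_2$, that is, $w_1,\dots,w_t$.

The region beyond $Q$ consists of the faces $y_hw_hw_{h+1}$, the triangles $RAy_0$ and $RBy_t$, and the $4$-cycles $Ry_{h-1}w_hy_h$ with $y_{h-1}\ne y_h$. Subdivide each of these $4$-cycles by all paths $Rzw_h$ that run inside it. Let $z_1,\dots,z_k$ be the distinct vertices $y_h$ together with these vertices $z$, in the order of the fan of $R$. Lemma~\ref{le:quad} applies to each resulting $4$-cycle.
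\end{proof}

\section{Drawings on a Polynomial Grid}\label{se:construction}

We prove the following statement, from which Theorem~\ref{th:main} is derived in Section~\ref{sse:grid}. A \emph{standard piece} is a piece with a standard frame, and we use the same convention for the other frames.

\begin{theorem}\label{th:standard}
There is a constant $c_0$ such that every standard piece with $m$ internal vertices has a good drawing of size at most $m^{c_0}$.
\end{theorem}

The next three subsections reduce each kind of frame to the others. Whenever we assemble a piece from single vertices and smaller pieces, these partition its internal vertices, and the ranges of each single vertex cover all directions.

\subsection{Column frames}

\begin{lemma}\label{le:column}
An open column can be assembled in three rounds, and a closed column in six rounds, from single vertices, standard pieces, and split pieces. If the exits to each side of the column all use the same one of their two ranges, then no split pieces are needed.
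\end{lemma}

\begin{proof}
Use the orientation in the definition of column frames, and apply Lemma~\ref{le:layers}. Call a layer \emph{tight} if it is the first layer of a closed column. In a layer $L_i$, let the \emph{element} $E_j$ consist of $z_j$ and the sets $U_j^+$ and $U_j^-$ that are defined. We add $C^A$ to $E_1$ and $C^B$ to $E_k$. Empty sets are ignored.

We will assemble each element as a figure, each layer as a chain of elements in direction $350$, and the whole piece as a chain of layers in direction $270$. In the figure for $E_j$, the site of $z_j$ is the origin, and the other sites are on the unit circle.

\myparagraph{Frames of the sets.}
The set $U_j^+$ has its site in direction $20$ and gets a standard frame. Its exits to $R_i$, to $z_j$, and to $E_{j+1}$ have ranges $[50,130]$, $[130,270]$, and $[270,410]$.

The set $U_j^-$ has its site in direction $200$ and gets a standard frame rotated by $180^\circ$. Its exits to $L_{i+1}$, to $z_j$, and to $E_{j-1}$ have ranges $[230,310]$, $[310,450]$, and $[90,230]$.

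The exits from $C^A$ to $A$ keep the first or second range that they have in the column. The other ranges of $C^A$ depend on the layer.

\medskip\noindent\textbf{Case 1.} The layer is not tight. The site of $C^A$ is in direction $a-25$. Its exits to $R_i$ get range $[a-140,a+10]$, and those to $z_1$ get $[a+80,a+230]$. This is the split frame rotated by $a-45$, with $(X,Y,Z)=(A,z_1,R_i)$.

\medskip\noindent\textbf{Case 2.} The layer is tight, so $a=160$. The site of $C^A$ is in direction $145$. Its exits to $R$ get range $[50,130]$, and those to $z_1$ get $[240,410]$. The corner of $R,A$ lies in $C^A$ and keeps its gap. This is an open column with top $z_1$, sides $R$ and $A$, and axis $145$. Indeed, rotating an open column by $-125^\circ$ gives the second range $[50,130]$ on one side. On the other side it gives the first range $[170,250]$ and the second range $[160,240]$, and this is the order in which the exits to $A$ appear from $z_1$.

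\medskip
The set $C^B$ is treated as the mirror image of $C^A$.

\myparagraph{Ranges of the vertices $z_j$.}
\begin{itemize}[label=--]
\item The exit to $R_i$ gets $[50,130]$. If $i<p$, an edge to $L_{i+1}$ gets $[230,310]$.
\item If $j<k$, the arc $[310,410]$ goes to an edge to $U_j^+$, or to $z_jz_{j+1}$ if $U_j^+=\emptyset$.
\item If $j>1$, the arc $[130,230]$ goes to an edge to $U_j^-$, or to $z_jz_{j-1}$ if $U_j^-=\emptyset$.
\item The exit $z_1A$ keeps its first or second range $[a',a'+80]$, where $160\le a'\le175$. The arc $[130,a']$ goes to an edge to $C^A$, or to the exit $z_1R_i$ if $C^A=\emptyset$. In the latter case $z_1$ is the corner of $R_i,A$, and in a tight layer this arc is its gap. The mirror rule applies to $z_k$ and $B$.
\item If $i=p$, then $z_1$ is the corner of $A,B$ and keeps its gap.
\end{itemize}
These ranges cover all directions at every $z_j$.

\myparagraph{Round 1: elements.}
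Within an element, all edges with nonempty range between different sets are incident to $z_j$. The ranges from $U_j^+$, $U_j^-$, $C^A$, and $C^B$ to $z_j$ are centered at the direction to the origin and have width at most $170^\circ$. The ranges from $z_j$ to these sets are within $70^\circ$ of the directions of their sites. This gives~\ref{c:one}.

Condition~\ref{c:two} holds at $z_j$. The directions $20$ and $200$ lie well inside the ranges of the edges to $U_j^+$ and $U_j^-$. The site of $C^A$ has its direction in $[135,145]$, which is at least $5^\circ$ from the ranges of all other exits of $z_1$. The same holds for $C^B$ by symmetry. Here we use that $E_1$ has no set $U_1^-$ and $E_k$ has no set $U_k^+$.

For the other sets, we have the following containments.
\begin{center}
\begin{tabular}{c|c|c}
set & directions to the other sites & ranges of the exits not leading to $z_j$\\\hline
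$U_j^+$ & $[165,200]$ & $[270,490]$\\
$U_j^-$ & $[20,35]$ & $[90,310]$\\
$C^A$ & $[315,360]$ & $[20,255]$\\
$C^B$ & $[180,225]$ & $[285,520]$
\end{tabular}
\end{center}
So only exits to $z_j$ can satisfy the hypothesis of~\ref{c:two}. Any two sites on the unit circle are at least $90^\circ$ apart, so the origin is closer to each of them than the other is. This gives~\ref{c:two}.

\myparagraph{Round 2: layers.}
Place $E_1,\dots,E_k$ in direction $350$. Exits to the next element have ranges in $[270,410]$, and exits to the previous one have ranges in $[90,230]$. This gives~\ref{c:one}. For $j<k$, all exits of $E_j$ that do not lead to $E_{j+1}$ have ranges in $[20,310]$, far from $350$. For $j>1$, all exits of $E_j$ that do not lead to $E_{j-1}$ have ranges in $[230,520]$, at least $10^\circ$ from $170$. This gives~\ref{c:two}.

\myparagraph{Round 3: the column.}
Place $L_1,\dots,L_p$ in direction $270$. Exits to the next layer have range $[230,310]$, and exits to $R_i$ have ranges in $[5,175]$. This gives~\ref{c:one}. Apart from the gaps, exits to $A$ and $B$ have ranges in $[160,255]$ and $[285,380]$. The gaps at $R$ occur only in $L_1$ and are far from $270$. The gap of the corner of $A,B$ occurs only in $L_p$ and is far from $90$. This gives~\ref{c:two}.

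\medskip
At every vertex, the ranges of the remaining exits are contained in those of the given frame. This proves the first statement for open columns, where Case~2 does not occur. For a closed column, the open columns of Case~2 take three more rounds.

If each side uses only one range, then the same is true of the columns in Case~2, and each split frame in Case~1 uses only one range for $X$. Such a split frame contains the standard frame rotated by $-5^\circ$ or by $5^\circ$. This proves the second statement.
\end{proof}

\subsection{Split frames}

\begin{lemma}\label{le:split}
A split piece can be assembled in at most seven rounds from single vertices and standard pieces.
\end{lemma}

\begin{proof}
If the exits to $X$ use only one range, the frame contains a standard frame. Otherwise, let $g$ be the face between the last exit with range $[45,125]$ and the first exit with range $[55,135]$. Index the classes of $g$ by the roots. Then $V_X=\emptyset$, while $V_Y$ and $V_Z$ are nonempty. By Lemma~\ref{le:classes}(a), the exits with range $[55,135]$ start in $V_Y$, and the others start in $V_Z$.

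Place the site of $V_Z$ in direction $0$ from that of $V_Y$. Give the piece on $V_Y$ a closed column frame with top $Y$ and axis $25$, using the first range on both sides. The exits to $Y$ then have range $[165,245]$, those to $X$ have range $[55,135]$, and those to $V_Z\cup\{Z\}$ have range $[275,355]$.

The gaps $[135,165]$ and $[245,275]$ go to the exits to $Y$. The third gap is $[355,415]$. It belongs to $u_Y$ by Lemma~\ref{le:classes}(d), and goes to the edge $u_Yu_Z$ of $g$. The set $V_Z$ is treated as the mirror image.

Exits from $V_Y$ to $V_Z$ have ranges in $[275,415]$, which gives~\ref{c:one}. Exits from $V_Y$ to $X$, $Y$, and $Z$ have ranges in $[55,135]$, $[135,275]$, and $[275,355]$. These arcs are at least $5^\circ$ from $0$, which gives~\ref{c:two}, and they are contained in the ranges of the split frame. The checks for $V_Z$ are symmetric. So one round assembles the piece from two closed columns, and the second statement of Lemma~\ref{le:column} applies to both.
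\end{proof}

\subsection{Standard frames}

\begin{lemma}\label{le:standard}
A standard piece with $m\ge2$ internal vertices can be assembled in one round from at most three closed columns, each with at most $5m/6$ internal vertices.
\end{lemma}

\begin{proof}
Take the face $g$ from Lemma~\ref{le:balanced}, and index its classes by the roots. At least two classes are nonempty, so Lemma~\ref{le:classes} applies. The sites $s_X,s_Y,s_Z$ form a triangle whose sides are tilted according to the classes of the corners:
\begin{itemize}[label=--]
\item the direction from $s_Y$ to $s_X$ is $35$ if $c_{XY}\in V_Y$, and $65$ if $c_{XY}\in V_X$;
\item the direction from $s_Z$ to $s_X$ is $145$ if $c_{XZ}\in V_Z$, and $115$ if $c_{XZ}\in V_X$;
\item the direction from $s_Y$ to $s_Z$ is $5$ if $c_{YZ}\in V_Y$, and $355$ if $c_{YZ}\in V_Z$.
\end{itemize}
The site of an empty class is omitted. The frame and these rules are invariant under taking mirror images and exchanging $Y$ with $Z$. It therefore suffices to describe $V_Y$ and one side of $V_X$.

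\myparagraph{The class $V_X$.}
We use a closed column with top $X$ and axis $270$, with the first range on both sides. Exits to $X$ have range $[50,130]$, and exits to $V_Y\cup\{Y\}$ have range $[160,240]$.

The gap $[130,160]$ goes to the edge $c_{XY}Y$ if $c_{XY}\in V_X$. Otherwise $V_X$ has no edge to $Y$, and the gap goes to an edge to $V_Y$. The gap $[240,300]$ belongs to $u_X$. We give $[240,270]$ to $u_Xu_Y$ and $[270,300]$ to $u_Xu_Z$.

\myparagraph{The class $V_Y$.}
We use a closed column with top $Y$ and axis $20$, so exits to $Y$ have range $[160,240]$. Exits to $V_Z\cup\{Z\}$ get the second range $[280,360]$.

On the other side, a neighbor of $X$ uses its edge to $X$, with the first range $[50,130]$. Every other vertex adjacent to this side uses an edge to $V_X$, with the second range $[40,120]$. By Lemma~\ref{le:classes}(d), the two ranges appear in the required order. The three gaps are assigned as follows.
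\begin{itemize}[label=--]
\item If $c_{XY}\in V_Y$, the gap between the top and the side of $X$ is $[130,160]$, and it goes to the exit to $Y$. Otherwise it is $[120,160]$, and its part $[120,130]$ goes instead to the edge to $V_X$.
\item Of the gap $[240,280]$, the part $[240,270]$ goes to the exit to $Y$. The part $[270,280]$ goes to the edge $c_{YZ}Z$ if $c_{YZ}\in V_Y$, and to an edge to $V_Z$ otherwise.
\item The gap of $u_Y$ is contained in $[0,50]$. If $V_X\ne\emptyset$, we give $[0,20]$ to $u_Yu_Z$ and $[20,50]$ to $u_Yu_X$. If $V_X=\emptyset$, then $u_Z\in V_Z$, and we give all of $[0,50]$ to $u_Yu_Z$.
\end{itemize}

\myparagraph{Compatibility.}
The table lists arcs that contain the resulting ranges, and the directions between the corresponding sites. By Lemma~\ref{le:classes}(a), exits from $V_X$ to $Y$, from $V_Y$ to $X$, and from $V_Y$ to $Z$ exist only under the stated conditions.
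\begin{center}
\begin{tabular}{l|l|l|c}
exits & condition & ranges within & direction\\\hline
$V_X$ to $X$ & & $[50,130]$ &\\
$V_X$ to $Y$ & $c_{XY}\in V_X$ & $[130,240]$; $[130,270]$ if $V_Y=\emptyset$ &\\
$V_X$ to $V_Y$ & $c_{XY}\in V_X$ & $[160,270]$ & $245$\\
$V_X$ to $V_Y$ & $c_{XY}\in V_Y$ & $[130,270]$ & $215$\\\hline
$V_Y$ to $Y$ & & $[130,270]$ &\\
$V_Y$ to $X$ & $c_{XY}\in V_Y$ & $[50,130]$ &\\
$V_Y$ to $V_X$ & $c_{XY}\in V_Y$ & $[20,120]$ & $35$\\
$V_Y$ to $V_X$ & $c_{XY}\in V_X$ & $[20,130]$ & $65$\\
$V_Y$ to $Z$ & $c_{YZ}\in V_Y$ & $[270,360]$; $[270,380]$ if $V_Z=\emptyset$ &\\
$V_Y$ to $V_Z$ & $c_{YZ}\in V_Y$ & $[280,380]$; $[280,410]$ if $V_X=\emptyset$ & $5$\\
$V_Y$ to $V_Z$ & $c_{YZ}\in V_Z$ & $[270,380]$; $[270,410]$ if $V_X=\emptyset$ & $355$
\end{tabular}
\end{center}
Every range of an exit to a root is contained in the range given by the standard frame. Every range between two classes is within $85^\circ$ of the listed direction, which gives~\ref{c:one}.

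For~\ref{c:two}, we check that the direction to another class is at least $5^\circ$ from the range of every exit that does not lead to that class.
\begin{itemize}[label=--]
\item From $V_X$ to $V_Y$, the direction is $215$ or $245$. Exits to $Y$ exist only when it is $245$, and their ranges end at $240$. Exits to $X$, $Z$, and $V_Z$ have ranges in $[270,490]$.
\item From $V_Y$ to $V_X$, the direction is $35$ or $65$. Exits to $X$ exist only when it is $35$, and their ranges start at $50$. Exits to $Y$, $Z$, and $V_Z$ have ranges in $[130,380]$.
\item From $V_Y$ to $V_Z$, the direction is $5$ or $355$. Exits to $Z$ exist only when it is $5$, and their ranges end at $360$. Exits to $X$, $Y$, and $V_X$ have ranges in $[20,270]$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:standard}]
Choose $c_0\ge1$ with $K^{14}(5/6)^{c_0-1}\le1$. We use induction on $m$. If $m=1$, the only internal vertex is adjacent to all three roots, and its ranges cover all directions.

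Let $m\ge2$. By Lemmas~\ref{le:standard}, \ref{le:column}, and~\ref{le:split}, the piece is assembled in at most $1+6+7=14$ rounds from single vertices and standard pieces. Their numbers of internal vertices satisfy $m_h\le5m/6$ and $\sum_hm_h=m$, where a single vertex counts as $1$. Hence the piece has a good drawing of size at most
\[
K^{14}\sum_h m_h^{c_0}\;\le\;K^{14}\,(5m/6)^{c_0-1}\,m\;\le\;m^{c_0}.\qedhere
\]
\end{proof}

\subsection{Planarity and integer coordinates}\label{sse:grid}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $n=3$ is trivial. Otherwise, name the roots $X,Y,Z$ and give the triangulation the standard frame. By Theorem~\ref{th:standard}, its set $U$ of internal vertices has a good drawing of size at most $n^{c_0}$.

We add the roots with one more figure. The site of $U$ is the origin, and those of $X,Y,Z$ are on the unit circle in directions $90$, $200$, and $340$. Each root has an edge to each of the other three sets. We give such an edge the directions within $5^\circ$ of the direction to that set. All remaining directions at the root go to an auxiliary pendant edge, which is never drawn. The three directions seen from a root are at least $20^\circ$ apart, and the sites of the roots are seen from $U$ at the centers of their ranges. So the sites are compatible.

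Lemma~\ref{le:assembly} yields a drawing of all vertices with diameter $O(n^{c_0})$ that satisfies~\ref{g:res} and~\ref{g:greedy}. No internal vertex has an exit any longer. By~\ref{g:dir}, every internal vertex therefore has a neighbor within $86^\circ$ of every direction.

Scale the drawing by a large constant $\lambda$, and move each vertex to a nearest integer point. All distances were at least $\lambda$, and each changes by at most $2$. For large $\lambda$, Condition~\ref{g:greedy} persists with $\eta_0=\eta/2$, and the direction of every edge changes by less than $1^\circ$. This proves (i) and the bound on the grid.

Every internal vertex now has a neighbor within $87^\circ$ of every direction. It thus lies in the interior of the convex hull of its neighbors, and so it is a convex combination of all of them with strictly positive coefficients. The roots are not collinear. By Theorem~\ref{th:floater}, the drawing is planar.

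At an internal vertex, two consecutive edges form an angle of at most $174^\circ$, since otherwise their bisector would be more than $87^\circ$ from every incident edge. At a root, the angles of the internal faces are bounded by the angle of the external triangle, which is acute. This proves (ii).
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that, for triangulations, a Euclidean greedy drawing can be planar, have short distance-decreasing paths, and fit on a polynomial grid, all at once. Three questions remain.

\begin{enumerate}
\item Does every $3$-connected planar graph have a planar, or convex, greedy drawing on a polynomial grid? Our construction keeps all internal angles bounded away from $180^\circ$, which is impossible in a convex face with many vertices. An extension would have to align the vertices of such a face across different clusters, and keep all destinations away from the directions normal to its sides.
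\item What is the smallest possible exponent in Theorem~\ref{th:main}? For Halin graphs, a grid of linear side suffices~\cite{DDF2}. We know of no triangulation that needs more.
\item Does every triangulation have a planar self-approaching drawing~\cite{Al,NPR} on a polynomial grid? Our paths make progress toward their destination, but we do not control their distances to their own intermediate points.
\end{enumerate}

\end{document}
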